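\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sm}{\mathfrak S_m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Flow lines, closed orbits, and traces in Donaldson's TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mark's theorem that the traces by which
Donaldson's TQFT computes Seiberg--Witten invariants of a 3--manifold
are the coefficients of the Hutchings--Lee count of flow lines and
closed orbits of a circle-valued Morse function. Both sides are the
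intersection number of one pair of cycles, built from the graph of the
gradient flow. The argument applies directly to every generic flow and
does not pass through the Reidemeister torsion of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

Hutchings and Lee \cite{HL1,HL2} attach two power series to a generic
Morse function $\phi\colon X\to S^1$ without extrema on a closed
oriented Riemannian 3--manifold. The torsion $\tau(M^*)$ of the Morse
complex records the flow lines between critical points, and the zeta
function $\zeta(F)$ of the return map records the closed orbits. They
show that, up to a factor $\pm t^k$, the product is the Reidemeister
torsion of $X$ (see also Pajitnov \cite{Paj}):
\begin{equation}\label{HLeqn}
\tau(M^*)\,\zeta(F)=\tau(X,\phi).
\end{equation}
They also conjecture that this count gives the Seiberg--Witten
invariants of $X$. Mark \cite{Mark} established an averaged form of the
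conjecture, independently of the Meng--Taubes theorem \cite{MT}. His
main theorem identifies the coefficients of $\tau(M^*)\zeta(F)$ with
the traces of the maps $\kappa_n$ in Donaldson's topological quantum
field theory \cite{D}.

Mark puts $X$ in a standard form carrying a symmetric flow, whose
return map comes from a surface diffeomorphism, and expands the trace
in a monomial basis. A symmetric flow is not Morse--Smale, so he needs
a perturbation argument, and other flows are reached through
\eqref{HLeqn}. (Goda, Matsuda and Pajitnov \cite{GMP} later developed
Morse--Novikov theory for symmetric flows and their generalizations.)
A second proof, valid up to $\pm t^k$, combines \eqref{HLeqn} with
Donaldson's expression for the Alexander polynomial in terms of traces
\cite[Proposition 12]{D}. Both routes rest on \eqref{HLeqn}, which is
where the dynamics of a general flow is dealt with.

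The proof in this paper uses neither \eqref{HLeqn} nor any change in
the flow. Let $S$ be a level surface, and let $\Sigma$ be the surface
reached from $S$ after passing the index 1 critical points, whose
ascending manifolds meet $\Sigma$ in circles $a_1,\dots,a_N$. The graph
of the flow is a 2--chain in $\Sigma\times S$ bounded by copies of
these circles. Take the product of $n$ copies of the graph with
$a_1\times\dots\times a_N$, and sum over all permutations of the
$\Sigma$--coordinates. Every boundary term contains some $a_i$ twice
and therefore cancels, so the result is a cycle. The index 2 critical
points give a second cycle. Counting the points where the two cycles
meet gives the $n$th coefficient of $\tau(M^*)\zeta(F)$, and
intersecting their homology classes gives the trace of $\kappa_n$.

\begin{rem}
Several ingredients come from earlier work. Hutchings and Lee
\cite{HL1} compute the boundary of the graph of the flow, and close it
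up when the Morse complex is acyclic. In his standard model, Mark
writes the trace as an intersection number involving tori of vanishing
circles \cite[Section 8]{Mark}. The splitting of a permutation into
strings and loops used below occurs in \cite[Section 7]{Mark}, where it
is applied to matrix entries of the monodromy; formally it is
Fredholm's expansion of a minor. Our cycles are topological analogues
of Perutz's Lagrangian correspondences between symmetric products
\cite{Per}, whose intersections are described in terms of the flow by
Lekili \cite{Lek}. When there are no critical points the theorem is the
familiar formula for Lefschetz numbers of symmetric powers
\cite{IP,Sal}. What we add is the cancellation just described
(Lemma \ref{cyclelemma}), which lets us count with the given flow.
\end{rem}

\section{Statement of results}

\subsection{Circle-valued Morse theory}

Let $X$ be a closed connected oriented Riemannian 3--manifold with
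$b_1(X)\geq1$, and let $\phi\colon X\to S^1$ be a Morse function with no
critical points of index 0 or 3. Since $\chi(X)=0$, there are equally
many critical points of index 1 and of index 2, say $N$ of each. As in
\cite{Mark}, we fix a connected regular level set $S$ and assume that
the upward gradient flow is generic: it is Morse--Smale, and its closed
orbits, including multiple covers, are nondegenerate. In particular,
\begin{equation}\label{MS}
\text{every flow line between critical points runs from index 1 to index 2.}
\end{equation}

Let $F$ be the partially defined first return map of $S$. Write
$\Fix(F^k)$ for the number of fixed points of $F^k$, each counted with
the sign of $\det(1-dF^k)$, and set
\[
\zeta(F)=\exp\Bigl(\sum_{k\geq1}\Fix(F^k)\frac{t^k}{k}\Bigr).
\]
Order the critical points, and orient the two-dimensional ascending and
descending manifolds. Let $D^k_{ij}$ be the number of flow lines from
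the $i$th point of index 1 to the $j$th point of index 2 that cross $S$
exactly $k$ times. Each is counted with the sign of the corresponding
intersection of the ascending curve with the descending curve in a
level surface. The differential $d_M$ of the Morse complex has matrix
$\bigl(\sum_{k\geq0}D^k_{ij}t^k\bigr)$. The torsion $\tau(M^*)$ is
represented by $\det(d_M)$, and is zero if the complex is not acyclic.

\subsection{Results}

Cutting $X$ along $S$ gives a cobordism $W$ from $S$ to itself.
Donaldson's theory assigns to $W$ an endomorphism $\kappa_n$ of
$H^*(S^{(n)};\Q)$, where $S^{(n)}$ is the $n$th symmetric power. One can
also cut $X$ along the middle surface $\Sigma$, which separates the
index 1 points of $W$ from its index 2 points, and this gives an
endomorphism $\kappa_n'$ of $H^*(\Sigma^{(n)};\Q)$. Both maps are
described in Section \ref{tqftsec}. We write $\Tr$ for the graded trace
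and $[\,\cdot\,]_n$ for the coefficient of $t^n$.

\begin{thm}[Mark]\label{mainthm}
For every $n\geq0$,
\begin{align}
\Tr\kappa_n&=\bigl[\det(d_M)\,\zeta(F)\bigr]_n,\label{main1}\\
\Tr\kappa_n'&=(-1)^N\bigl[t^N\det(d_M)\,\zeta(F)\bigr]_n.\label{main2}
\end{align}
\end{thm}

\begin{rem}
The two formulas are equivalent. Theorem 2.4 of \cite{Mark} is stated
with the representative $t^N\det(d_M)$, and the trace in its proof is
taken on the middle surface; this is \eqref{main2}. The factor $t^N$
belongs with $\Sigma$ and not with $S$: for one cancelling pair of
critical points $\Tr\kappa_0=\pm1$, while $t\det(d_M)\zeta(F)$ has no
constant term. The sign $(-1)^N$ is conventional, and disappears if
flow lines are given the opposite signs.
\end{rem}

Let $g$ be the genus of $S$ and $d$ an integer. Put $n=g-1-|d|$ if
$b_1(X)>1$. If $b_1(X)=1$, put $n=g-1+d$ and use the chamber determined
by $\phi$. Donaldson's gluing formula says that, for $n\geq 0$ and up to
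sign, $\Tr\kappa_n$ is the sum of the Seiberg--Witten invariants of the
spin$^c$ structures of degree $2d$ on $S$; see \cite{D} and
\cite[Theorem 4.1]{Mark}, and \cite{N} for the analysis. Quoting this
formula, as Mark does, one obtains the averaged conjecture.

\begin{cor}
With $d$ and $n\geq0$ as above,
\[
\sum_{\langle c_1(\mathfrak s),[S]\rangle=2d}SW(\mathfrak s)
=\pm\bigl[\det(d_M)\,\zeta(F)\bigr]_n.
\]
\end{cor}

Section \ref{tqftsec} recalls the maps of the TQFT. Section
\ref{cyclesec} constructs the two cycles, and Section \ref{proofsec}
proves Theorem \ref{mainthm} by computing their intersection number in
two ways.

\section{The maps of the TQFT}\label{tqftsec}

\subsection{The middle surface}

By \eqref{MS} and the rearrangement theorem \cite[Section 4]{Mil},
there is a Morse function on $W$ with the same critical points,
increasing along the same flow, in which all points of index 1 lie
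below all points of index 2. (The construction changes only the
function, and needs no normal form for the flow at the critical
points.) Let $\Sigma$ be a level set between the two groups. It divides
$W$ into a lower part $W_-$ and an upper part $W_+$. All level surfaces
are oriented by the flow.

The ascending manifold in $W_-$ of the $i$th index 1 point meets
$\Sigma$ in an oriented circle $a_i$, and its descending manifold meets
$S$ in two points $p_i^\pm$. Downward flow is an orientation-preserving
diffeomorphism
\[
u\colon\Sigma\setminus\textstyle\bigcup a_i\longrightarrow
S\setminus\bigcup\{p_i^\pm\}.
\]
Let $\Sigma_a$ be the compact surface obtained by cutting $\Sigma$ along
the $a_i$. A homeomorphism of open surfaces matches their ends, so $u$
extends continuously to $\Sigma_a$, sending the boundary circles to
distinct punctures. Flow lines through points near $a_i$ pass near the
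$i$th critical point, so the two copies of $a_i$ go to the two points
$p_i^\pm$. We choose the labels so that $p_i^+$ corresponds to the copy
whose orientation is the boundary orientation.

Choose smooth paths $\gamma_i$ in $S$ from $p_i^-$ to $p_i^+$. Inserting
an annulus $a_i\times[0,1]$ into each cut of $\Sigma_a$ gives back a
copy of $\Sigma$. Extend $u$ over this annulus by
$(x,s)\mapsto\gamma_i(s)$. We obtain a map $\bar u\colon\Sigma\to S$ of
degree one.

In the same way, the index 2 points and upward flow in $W_+$ give
oriented circles $b_j\subset\Sigma$, a cut surface $\Sigma_b$, and maps
$v\colon\Sigma_b\to S$ and $\bar v\colon\Sigma\to S$. The return map of
$S$ is $F=vu^{-1}$, and that of $\Sigma$ is $G=u^{-1}v$. Thus $u$
matches the fixed points of $G^k$ with those of $F^k$, preserving signs.
Also $D^k_{ij}$ is the signed number of points at which the curve
$G^k(a_i)$, where it is defined, crosses $b_j$.

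\subsection{Donaldson's formulas}

Put $V=H^*(S;\Q)$ and $U=H^*(\Sigma;\Q)$. We use $a_i,b_j$ also for the
Poincar\'e dual classes in $U$. By \cite{Mac}, $H^*(S^{(n)};\Q)$ is the
graded symmetric power $\Sym^nV$, in which classes of degree one
anticommute; similarly for $\Sigma$.

Write $u^*,v^*\colon V\to U$ for the maps induced by $\bar u,\bar v$,
and let $\pi\colon U\to V$ be the adjoint of $v^*$ for the intersection
pairings. Extend these three maps multiplicatively to symmetric powers.
For $b\in H^1(\Sigma)$, let $\iota_b$ be the odd derivation of
$\Sym^*U$ with $\iota_bz=\int_\Sigma z\cup b$ for $z\in U$.

\begin{thm}[Donaldson]\label{handlethm}
Up to sign, the maps assigned to $W_-$ and $W_+$ are
\begin{align*}
\kappa_-&\colon\Sym^nV\to\Sym^{n+N}U,&
\kappa_-(x)&=a_1\cdots a_N\,u^*x,\\
\kappa_+&\colon\Sym^{n+N}U\to\Sym^nV,&
\kappa_+(z)&=\pi\,\iota_{b_N}\cdots\iota_{b_1}z.
\end{align*}
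Hence $\kappa_n=\kappa_+\kappa_-$ and $\kappa'_{n+N}=\kappa_-\kappa_+$,
while $\kappa'_n=0$ for $n<N$.
\end{thm}

This is the result of \cite[Sections 4 and 5]{D}, stated one handle at a
time in \cite[Theorem 4.2]{Mark}. To compare the formulations, note
that $\bar u$ extends to a retraction $W_-\to S$. So on $H^1$ the map
$u^*$ extends a class over $W_-$ and restricts it to $\Sigma$, which is
the usual inclusion; the ambiguity by the $a_i$ does not affect
$\kappa_-$. Likewise $\pi$ kills the $b_j$ and satisfies $\pi v^*=1$, so
it is the usual projection on the classes orthogonal to the $b_j$. We
fix signs by the formulas of Theorem \ref{handlethm}, which may be taken
as the definition of $\kappa_n$ and $\kappa_n'$. No other input from
gauge theory enters the proof.

For $z,w\in H^*(\Sigma^m;\Q)=U^{\otimes m}$, set
\[
\langle z,w\rangle=\sum_{\sigma\in\Sm}\int_{\Sigma^m}z\cup\sigma^*w .
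\]
Permuting the factors preserves the orientation of $\Sigma^m$, so this
pairing descends to $\Sym^mU$. Define a pairing on $\Sym^nV$ in the same
way. Sorting the terms according to which factor of $z$ is paired with
$b$ gives $\langle z,wb\rangle=\langle\iota_bz,w\rangle$. Indeed, if that
factor is moved to the front, so that $z=z_1z'$, these terms contribute
$(-1)^{|w|+|z'|}(\int z_1\cup b)\langle z',w\rangle$, and
$\langle z',w\rangle$ vanishes unless $|w|+|z'|$ is even. Applying this
identity $N$ times and using the definition of $\pi$, we get
\begin{equation}\label{adjoint}
\langle\kappa_nx,y\rangle
=\langle a_1\cdots a_N\,u^*x,\ (v^*y)\,b_N\cdots b_1\rangle
\qquad(x,y\in\Sym^nV).
\end{equation}

\section{Construction of the cycles}\label{cyclesec}

We use two standard facts about singular chains. First, the shuffle
cross product is natural, associative and graded commutative on the
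chain level, and obeys the Leibniz rule \cite[Section 5]{EM}. Second,
two chains of complementary dimension in a closed oriented manifold have
an intersection number whenever each misses the boundary of the other:
one evaluates the Thom class of the diagonal on their product. This
number is bilinear, is the signed count of points when the intersections
are smooth and transverse, and for cycles is the homological
intersection number \cite[Section VIII.13]{Dold}.

Fix $n\geq 0$, and put $m=N+n$ and $Y=\Sigma^m\times S^n$. We number the
$S$--coordinates from $N+1$ to $m$. A permutation $\sigma\in\Sm$ gives an
orientation-preserving diffeomorphism of $Y$,
\[
\sigma(y_1,\dots,y_m;\,s)=(y_{\sigma(1)},\dots,y_{\sigma(m)};\,s).
\]

Triangulate $\Sigma$ with the $a_i$ as subcomplexes. Let $\Gamma_u$ be
the image of the resulting fundamental chain of $\Sigma_a$ under the map
$x\mapsto(x,u(x))$ to $\Sigma\times S$. Then
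\begin{equation}\label{bdry}
\partial\Gamma_u=\sum_ia_i\times(p_i^+-p_i^-).
\end{equation}
Define $\Gamma_v$ similarly. Identifying $Y$ with
$\Sigma^N\times(\Sigma\times S)^n$, we have two chains of middle
dimension in $Y$:
\[
A=a_1\times\dots\times a_N\times\Gamma_u^{\times n},\qquad
B=b_1\times\dots\times b_N\times\Gamma_v^{\times n}.
\]

To describe $A\cap\sigma B$ we decompose $\sigma$. For $i\leq N$, let
$k_i\geq0$ be the least integer with $\sigma^{k_i+1}(i)\leq N$, and put
$\rho(i)=\sigma^{k_i+1}(i)$. Then $\rho\in\mathfrak S_N$. Call
$(i,\sigma(i),\dots,\sigma^{k_i}(i))$ the $i$th \emph{string} of
$\sigma$. The indices lying on no string form cycles of $\sigma$ inside
$\{N+1,\dots,m\}$, which we call \emph{loops}.

\begin{lemma}\label{pointlemma}
Each of $A$ and $\sigma B$ misses the boundary of the other. A point of
$A\cap\sigma B$ is the same as a choice of
\begin{enumerate}
\item for each $i\leq N$, a point $x_i\in a_i$ with
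$G^{k_i}(x_i)\in b_{\rho(i)}$, and
\item for each loop $c$, a fixed point of $G^{|c|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain $A$ is parametrized by tuples $(x_l)$ with $x_l\in a_l$ for
$l\leq N$ and $x_l\in\Sigma_a$ for $l>N$. Likewise $B$ is parametrized by
tuples $(y_l)$ with $y_l\in b_l$ or $y_l\in\Sigma_b$. Two such tuples
give the same point of $A$ and $\sigma B$ when
\[
x_l=y_{\sigma(l)}\ \text{ in }\Sigma\quad(1\leq l\leq m),\qquad
u(x_l)=v(y_l)\quad(l>N).
\]
To each $l$ associate a possibly broken trajectory in $W$ through the
point $x_l=y_{\sigma(l)}$. It starts at the $l$th index 1 point if
$l\leq N$, and at $u(x_l)$ otherwise. It ends at the $\sigma(l)$th index
2 point if $\sigma(l)\leq N$, and at $v(y_{\sigma(l)})$ otherwise. It is
broken exactly when $l>N$ and $x_l\in\partial\Sigma_a$, or $\sigma(l)>N$
and $y_{\sigma(l)}\in\partial\Sigma_b$.

If $\sigma(l)>N$, the $l$th trajectory ends where the $\sigma(l)$th
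begins. So the trajectories along a string join up to a possibly broken
flow line in $X$ between critical points, and those along a loop join up
to a possibly broken closed orbit. A break in either would be a critical
point at which one flow line between critical points ends and one
begins, contrary to \eqref{MS}. Hence no boundary point occurs. The
equations now say that $x_l\in b_{\sigma(l)}$ if $\sigma(l)\leq N$, and
that $x_{\sigma(l)}=G(x_l)$ if $\sigma(l)>N$. This is the stated
description.
\end{proof}

By \eqref{bdry}, the chain
\[
\Gamma_u'=\Gamma_u+\sum_ia_i\times\gamma_i
\]
is a cycle. It is homologous to the graph of $\bar u$, because the map
$\Sigma\to\Sigma$ collapsing the inserted annuli is homotopic to the
identity. Define $\Gamma_v'$ similarly. Let $A'$ and $B'$ be the cycles
obtained from $A$ and $B$ by replacing $\Gamma_u,\Gamma_v$ with
$\Gamma_u',\Gamma_v'$.

\begin{lemma}\label{cyclelemma}
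As chains, $\sum_\sigma\sigma A=\sum_\sigma\sigma A'$ and
$\sum_\sigma\sigma B=\sum_\sigma\sigma B'$, where the sums are over
$\Sm$. Consequently
\begin{equation}\label{key}
\sum_{\sigma}A\cdot\sigma B=\sum_{\sigma}A'\cdot\sigma B'.
\end{equation}
\end{lemma}

\begin{proof}
The difference $A'-A$ is a sum of cross products, each having a factor
$a_i\times\gamma_i$ for some $i$. Such a product contains the 1--chain
$a_i$ both in the $i$th $\Sigma$--coordinate and in the $l$th, for some
$l>N$. By graded commutativity the transposition $(i\ l)$ sends it to
its negative, so it is killed by $\sum_\sigma\sigma$. The same holds for
$B'-B$.

All the numbers $\sigma A\cdot\sigma'B$ are defined, by Lemma
\ref{pointlemma}. Since $\Sm$ preserves orientation, the two sides of
\eqref{key} are $1/m!$ times
$(\sum\sigma A)\cdot(\sum\sigma B)$ and
$(\sum\sigma A')\cdot(\sum\sigma B')$, which are equal.
\end{proof}

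\section{Proof of Theorem \ref{mainthm}}\label{proofsec}

We evaluate the two sides of \eqref{key}. Put $\eps=(-1)^{N(N-1)/2}$.

\begin{prop}\label{geomprop}
$\displaystyle\sum_\sigma A\cdot\sigma B
=\eps\,n!\,\bigl[\det(d_M)\,\zeta(F)\bigr]_n$.
\end{prop}

\begin{proof}
Consider a point of $A\cap\sigma B$. Choose oriented local coordinates
on $S$, and local defining functions $\beta_j$ for the $b_j$, such that
a curve meeting $b_j$ with intersection sign $+1$ has $\beta_j$
increasing. Near the point, $\sigma B$ is the set of $(z;s)\in Y$ at
which the functions
\[
\beta_j(z_{\sigma^{-1}(j)})\quad(j\leq N),\qquad
s_l-v(z_{\sigma^{-1}(l)})\quad(l>N)
\]
vanish. The sign of the intersection is $\eps$ times the sign of the
Jacobian of these functions on $A$. Here $\eps$ comes from interleaving
the $N$ normal directions of the $b_j$ with their $N$ tangent
directions; all other factors have dimension two and can be moved
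without sign. On $A$, in coordinates pulled back by $u$, the functions
are
\[
\beta_j(x_{\sigma^{-1}(j)})\quad(j\leq N),\qquad
x_l-G(x_{\sigma^{-1}(l)})\quad(l>N).
\]

List the first $N$ functions in the order $\rho(1),\dots,\rho(N)$, at the
cost of $\sgn\rho$. The Jacobian matrix then splits into diagonal
blocks, one for each string and one for each loop. Eliminate the
variables after the first in each block. The determinant of the $i$th
string block becomes the derivative of $\beta_{\rho(i)}\circ G^{k_i}$
along $a_i$, and that of the block of a loop $c$ becomes
$\det(1-dG^{|c|})$. These are nonzero by genericity, and their signs are
those used to define $D^{k_i}_{i\rho(i)}$ and $\Fix(F^{|c|})$. Thus the
intersection is transverse, and Lemma \ref{pointlemma} gives
\[
A\cdot\sigma B=\eps\,\sgn(\rho)\prod_{i=1}^ND^{k_i}_{i\rho(i)}
\prod_{\text{loops }c}\Fix(F^{|c|}).
\]

Now fix $\rho$ and the $k_i$, and let $r=\sum k_i$. There are
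$n!/(n-r)!$ ways to fill the strings with indices greater than $N$, and
the loops form an arbitrary permutation of the remaining $n-r$ indices.
For every $s\geq0$ we have the exponential formula
\[
\sum_{\theta\in\mathfrak S_s}\ \prod_{\text{cycles $c$ of }\theta}
\Fix(F^{|c|})=s!\,[\zeta(F)]_s,
\]
since $s!/\prod_kk^{e_k}e_k!$ permutations have $e_k$ cycles of length
$k$ for each $k$. The sum of $\sgn(\rho)\prod_iD^{k_i}_{i\rho(i)}$ over
all $\rho$ and all $k_i$ with total $r$ is $[\det(d_M)]_r$. Therefore
\[
\sum_\sigma A\cdot\sigma B
=\eps\,n!\sum_{r=0}^n[\det(d_M)]_r\,[\zeta(F)]_{n-r}.\qedhere
\]
\end{proof}

\begin{prop}\label{homprop}
$\displaystyle\sum_\sigma A'\cdot\sigma B'=\eps\,n!\,\Tr\kappa_n$.
\end{prop}

\begin{proof}
Let $e$ run over a homogeneous basis of $H^*(S^n;\Q)=V^{\otimes n}$, and
let $e^\vee$ be the dual basis, so that $\int e\cup e^\vee=1$. The
diagonal of $S^n\times S^n$ is Poincar\'e dual to
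\[
\sum_e(-1)^{|e|}e\times e^\vee=\sum_ee^\vee\times e
\]
\cite[Theorem 11.11]{MSt}. The graph of $\bar u^{\times n}$ is the
preimage of the diagonal under $\bar u^{\times n}\times1$, and likewise
for $\bar v$. So, up to a sign which is the same for both, $A'$ and $B'$
are dual to
\[
\sum_e(-1)^{|e|}(a_1\times\dots\times a_N\times u^*e)\times e^\vee
\quad\text{and}\quad
\sum_e(b_1\times\dots\times b_N\times v^*e^\vee)\times e.
\]
Apply $\sigma^*$ to the second class, multiply, and integrate over $Y$.
Only terms with the same $e$ survive. The sign $(-1)^{|e|}$ cancels
against $\int e^\vee\cup e=(-1)^{|e|}$, and moving $e^\vee$ past the
second bracket costs $(-1)^{|e|(N+1)}$. Summing over $\sigma$ and using
\eqref{adjoint}, we find
\begin{align*}
\sum_\sigma A'\cdot\sigma B'
&=\sum_e(-1)^{|e|(N+1)}
\langle a_1\cdots a_N\,u^*e,\ b_1\cdots b_N\,v^*e^\vee\rangle\\
&=\eps\sum_e(-1)^{|e|}
\langle a_1\cdots a_N\,u^*e,\ (v^*e^\vee)\,b_N\cdots b_1\rangle\\
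&=\eps\sum_e(-1)^{|e|}\langle\kappa_ne,e^\vee\rangle .
\end{align*}
Let $q\colon V^{\otimes n}\to\Sym^nV$ be the quotient map, which we have
been suppressing, and let $j\colon\Sym^nV\to V^{\otimes n}$ be summation
over all permutations. Then $\langle x,qy\rangle=\int j(x)\cup y$ and
$qj=n!$. So the last sum is
$\Tr(j\kappa_nq)=\Tr(\kappa_nqj)=n!\,\Tr\kappa_n$.
\end{proof}

Equation \eqref{key} and Propositions \ref{geomprop} and \ref{homprop}
give \eqref{main1}. The maps $\kappa_\pm$ each change degree by $N$
modulo 2, so
\[
\Tr\kappa'_{n+N}=\Tr(\kappa_-\kappa_+)
=(-1)^N\Tr(\kappa_+\kappa_-)=(-1)^N\Tr\kappa_n.
\]
Since both sides of \eqref{main2} vanish for $n<N$, formula
\eqref{main2} follows. This proves Theorem \ref{mainthm}.\qed

\end{document}
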